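\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\colg}{\operatorname{col}_g}
\newcommand{\mad}{\operatorname{mad}}

\begin{document}

\title{The game colouring number of planar graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph that decomposes into a forest and a graph of maximum degree $h$ has game colouring number at most $h+4$. This observation has motivated much of the work on decomposing sparse planar graphs. We determine the maximum game colouring number of planar graphs of girth at least $g$ for every $g\ge4$: it is $8$ for $g=4$, it is $6$ for $g=5$, and it is $5$ for $g\ge6$. For planar graphs without $4$-cycles the maximum is $7$. The previous upper bounds for $g=4,5,6$ were $13,7,6$, and the previous upper bound for graphs without $4$-cycles was $9$. In each of these four cases the exact value is smaller than any bound that such a decomposition can give.
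\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. In the {\it marking game} on a graph $G$, Alice and Bob take turns marking an unmarked vertex until all vertices are marked. Alice moves first. The {\it game colouring number} $\colg(G)$ is the least $k$ such that Alice can ensure that every vertex has at most $k-1$ neighbours marked before it. Zhu~\cite{Zhu99} introduced this parameter as an upper bound for the game chromatic number $\chi_g(G)$ of Bodlaender~\cite{Bod}. For a class $\mathcal C$ of graphs, let $\colg(\mathcal C)$ be the maximum of $\colg(G)$ over $G\in\mathcal C$. For the class of all planar graphs, the best published bounds on this maximum are $11$~\cite{WZ} and $17$~\cite{Zhu08}.

Following Cho, Choi, Kim, Park, Shan and Zhu~\cite{CCKPSZ}, call a graph {\it $(d,h)$-decomposable} if it is the edge-disjoint union of a $d$-degenerate graph and a graph of maximum degree at most $h$. The marking game is one of the main reasons for studying this notion, because $(1,h)$-decomposable graphs have game colouring number at most $h+4$~\cite{GZ,Zhu99}. He, Hou, Lih, Shao, Wang and Zhu~\cite{He} applied this to the class $\mathcal P_g$ of planar graphs of girth at least $g$, and to the class $\mathcal Q$ of planar graphs without $4$-cycles. Their paper started a long search for the best value of $h$ in each class.

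For $\mathcal P_g$ that search is now complete. The best value is $h=1$ for $g\ge8$~\cite{MORZ,WaZh}, and $h=2$ for $g\in\{6,7\}$ (see~\cite{MORZ}). Very recently, Choi, Chu, Kim and Sieniawski~\cite{CCKS} proved that it is $h=3$ for $g=5$. For $\mathcal Q$, Borodin, Ivanova, Kostochka and Sheikh~\cite{BIKS} showed that $h=5$ suffices and $h=3$ does not. For $\mathcal P_4$ no value of $h$ suffices, as the graphs $K_{2,n}$ show.

Less was known about the game itself. The results above give $\colg(\mathcal P_6)\le6$, $\colg(\mathcal P_5)\le7$ and $\colg(\mathcal Q)\le9$. Sekiguchi~\cite{Sek} proved that $7\le\colg(\mathcal P_4)\le13$ and $\colg(\mathcal P_5)\ge6$. Nakprasit and Nakprasit~\cite{NN} proved that $\colg(\mathcal P_7)=5$. To our knowledge, no exact value was known for $\mathcal P_4$, $\mathcal P_5$, $\mathcal P_6$ or $\mathcal Q$. This paper determines all four. We prove the following upper bounds.

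\begin{theorem}\label{thm:tf}
Every triangle-free planar graph has game colouring number at most $8$.
\end{theorem}

\begin{theorem}\label{thm:c4}
Every planar graph without $4$-cycles has game colouring number at most $7$.
\end{theorem}

\begin{theorem}\label{thm:g5}
Every planar graph of girth at least $5$ has game colouring number at most $6$.
\end{theorem}

Let $\mad(G)$ be the maximum average degree of a subgraph of $G$.

\begin{theorem}\label{thm:mad}
If $k\ge3$ is an integer and $\mad(G)\le\frac{4k}{k+1}$, then $\colg(G)\le k+2$. In particular, every planar graph of girth at least $6$ has game colouring number at most $5$.
\end{theorem}

All four bounds for planar graphs are attained.

\begin{proposition}\label{prop:sharp}
There are planar graphs of each of the following kinds:
\begin{itemize}
\item[\rm(i)] bipartite, with game colouring number $8$;
\item[\rm(ii)] without $4$-cycles, with game colouring number $7$;
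\item[\rm(iii)] of girth $5$, with game colouring number $6$;
\item[\rm(iv)] of arbitrarily large girth, with game colouring number $5$.
\end{itemize}
\end{proposition}

Parts (i) and (ii) are new. The lower bounds in (iii) and (iv) are known~\cite{Sek,Cha}, and we include short examples for completeness. Together these results give
\[
\colg(\mathcal P_4)=8,\qquad \colg(\mathcal Q)=7,\qquad \colg(\mathcal P_5)=6,\qquad \colg(\mathcal P_g)=5\quad(g\ge6).
\]

The same upper bounds hold for the game chromatic number. Charpentier~\cite{Cha} constructed planar graphs of arbitrarily large girth with game chromatic number $5$, so the maximum of $\chi_g$ over $\mathcal P_6$ is exactly $5$. Our proofs of the upper bounds use only Euler's formula, and they apply without change to graphs on the projective plane, the torus and the Klein bottle. For $h\ge2$, the density hypothesis under which the Nine Dragon Tree Theorem~\cite{JY} yields a $(1,h)$-decomposition implies $\mad(G)\le 4(h+1)/(h+2)$. Under that hypothesis, Theorem~\ref{thm:mad} lowers the resulting bound from $h+4$ to $h+3$.

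Alice's strategy, given in Section~\ref{sec:strategies}, is a variant of the activation strategy~\cite{FKKT,KT,Zhu99,Kie}. Like the harmonious strategy of Kierstead and Yang~\cite{KY}, it does not use a vertex ordering. Each vertex has at most two parents, and a vertex without parents is allowed a larger degree than the others. When two vertices are the parents of a common child, they share one unit of weight, which Alice moves between them during the game. The parents are found by a flow argument. Theorem~\ref{thm:tf}, proved in Section~\ref{sec:tf}, needs two parents and an induction. The other three theorems need only one parent and are proved in Section~\ref{sec:rest}. Our lower bounds use counting arguments of the kind found in~\cite{KY,WZ,NN}.

The following notation is used throughout. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. For $S\subseteq V(G)$, let $e(S)$ be the number of edges of $G[S]$, and let $\deg_S(u)=|N(u)\cap S|$. For a number $a$, let $a^+=\max\{a,0\}$. For a statement $\Phi$, let $[\Phi]$ be $1$ if $\Phi$ is true and $0$ otherwise. By Euler's formula, a graph $H$ of girth at least $g\ge3$ that embeds in a surface of non-negative Euler characteristic satisfies
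\begin{equation}\label{eq:euler}
|E(H)|\le\frac{g}{g-2}\,|V(H)|.
\end{equation}

\section{Strategies for Alice and Bob}\label{sec:strategies}

Let $r\in\{1,2\}$. An {\it $r$-scheme} on a graph $G$ consists of the following data.
\begin{itemize}
\item Every vertex $u$ has a set $P(u)\subseteq N(u)$ of at most $r$ {\it parents}.
\item A $2$-element set that equals $P(u)$ for at least one $u$ is called a {\it link}. One of the two vertices of each link is its {\it holder}.
\end{itemize}
A link need not be an edge of $G$, and it counts once however many vertices have it as their set of parents. A $1$-scheme has no links. Let $h(v)$ be the number of links held by $v$. The {\it weight} of $v$ is
\[
w(v)=|\{u\in N(v): v\notin P(u)\}|+r\,[P(v)\ne\emptyset]+h(v).
\]

\begin{lemma}\label{lem:alice}
If $G$ has an $r$-scheme in which every vertex has weight at most $k$, then $\colg(G)\le k+2$.
\end{lemma}

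\begin{proof}
Alice modifies the scheme during the game by {\it releasing} vertices. To release a vertex $u$ with $P(u)\neq\emptyset$, she replaces $P(u)$ by the empty set. If $P(u)$ was a link $\{x,y\}$ held by $x$, and $\{x,y\}$ is still a link, she also makes $y$ its holder.

Releasing $u$ decreases $w(u)$ by $r$. If $u$ had a single parent, then the weight of that parent increases by $1$. If $u$ had parents $x,y$ as above, then $x$ gains $1$ in the first term of its weight and loses a link. So $w(x)$ does not change, while $w(y)$ increases by at most $2$. No other weight changes. Thus a release increases the weight of at most one vertex, and by at most $r$.

Alice ensures that after each of her moves,
\begin{equation}\label{eq:inv}
\text{marked vertices have no parents, and unmarked vertices have weight at most $k$.}
\end{equation}
This also holds at the start of the game. If Bob has just marked a vertex that has parents, then Alice first releases that vertex. Now marked vertices have no parents, and the following holds:
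\begin{itemize}
\item[$(*)$] At most one unmarked vertex has weight greater than $k$, and its weight is at most $k+r$.
\end{itemize}
Let $y$ be the unmarked vertex of weight greater than $k$ if there is one, and an arbitrary unmarked vertex otherwise. If $y$ has no parents, then Alice marks $y$, and \eqref{eq:inv} holds. Otherwise she releases $y$. Then $w(y)\le k$, so $(*)$ still holds, and she repeats this step with a new choice of $y$. Every release decreases the number of vertices that have parents, so she eventually marks a vertex.

When \eqref{eq:inv} holds, every marked neighbour of an unmarked vertex $v$ is counted in the first term of $w(v)$. Hence $v$ has at most $k$ marked neighbours after each move of Alice, and at most $k+1$ after each move of Bob. Therefore $\colg(G)\le k+2$.
\end{proof}

To construct schemes, we use the following standard form of Hall's theorem.

\begin{lemma}\label{lem:hall}
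Let $W$ be a finite set, and let $q(v)$ be an integer for each $v\in W$. Let $I$ be a finite set, and for $i\in I$ let $A_i\subseteq W$ and let $r_i\ge0$ be an integer. Suppose that
\[
\sum_{v\in Y}q(v)\le\sum_{i\in I}\min\{r_i,|A_i\cap Y|\}\qquad\text{for every }Y\subseteq W.
\]
Then there are sets $C_i\subseteq A_i$ with $|C_i|\le r_i$ such that every $v\in W$ belongs to $C_i$ for at least $q(v)$ indices $i$.
\end{lemma}

\begin{proof}
By discarding elements, we may assume that $q(v)>0$ for all $v\in W$. Form a network with an arc of capacity $r_i$ from the source to each $i\in I$, an arc of capacity $1$ from $i$ to each $v\in A_i$, and an arc of capacity $q(v)$ from each $v\in W$ to the sink. A cut whose sink side meets $W$ in $Y$ has capacity at least
\[
\sum_{i\in I}\min\{r_i,|A_i\cap Y|\}+\sum_{v\in W\setminus Y}q(v)\ \ge\ \sum_{v\in W}q(v).
\]
So some integral flow saturates every arc into the sink. Let $C_i$ be the set of elements that receive flow from $i$.
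\end{proof}

For the lower bounds, we fix a set $T\subseteq V(G)$ of {\it targets}. Each target $v$ has a {\it spare leaf} $v^*\notin T$, which is a vertex whose only neighbour is $v$.

\begin{lemma}\label{lem:bob}
Each of the following conditions implies that $\colg(G)\ge s+2$.
\begin{itemize}
\item[\rm(i)] Bob can force a position in which it is his turn, some target is unmarked, and every unmarked target $v$ has at least $s$ neighbours other than $v^*$ that are targets or are marked.
\item[\rm(ii)] There is a set $Z\subseteq V(G)\setminus T$ containing no spare leaf, such that $|Z|\le|T|-2$ and every target has at least $s$ neighbours in $T\cup Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From this position on, whenever there is a target $v$ with both $v$ and $v^*$ unmarked, Bob marks such a leaf $v^*$. Let $z$ be the last target to be marked, and suppose that $z$ is marked before $z^*$. Then Bob marks only spare leaves from this position until $z$ is marked. So $z$ is marked by Alice, and on Bob's preceding turn $z$ was the only unmarked target. On that turn he marked $z^*$, a contradiction. Hence $z^*$ is marked before $z$, and so are at least $s$ other neighbours of $z$.

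(ii) Bob marks vertices of $Z$ for as long as he can. On his first turn with all of $Z$ marked, Alice has made at most $|Z|+1<|T|$ moves. So (i) holds.
\end{proof}

\section{Proof of the triangle-free case}\label{sec:tf}

Throughout the proof of Theorem~\ref{thm:tf}, $G$ is a triangle-free planar graph. For $S\subseteq V(G)$, let $B_3(S)$ be the set of vertices outside $S$ with exactly three neighbours in $S$, and let $B_{4^+}(S)$ be the set of those with at least four. Let $\Lambda(S)$ be the set of pairs $\{x,y\}\subseteq S$ that have a common neighbour $u\notin S$ with $\deg_S(u)\le3$.

The auxiliary graph in the next proof is a standard tool for constructing vertex orderings for the activation strategy; see~\cite{Kie,Sek,NN}.

\begin{lemma}\label{lem:count}
For every $S\subseteq V(G)$,
\[
2e(S)+|\Lambda(S)|+|B_3(S)|+\sum_{u\in B_{4^+}(S)}(\deg_S(u)-1)\le5|S|.
\]
\end{lemma}

\begin{proof}
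Write $B_3=B_3(S)$ and $B=B_{4^+}(S)$. The subgraph of $G$ consisting of $G[S]$ and the edges between $S$ and $B_3\cup B$ is triangle-free. Applying \eqref{eq:euler} with $g=4$ and rearranging, we obtain
\begin{equation}\label{eq:a}
e(S)+|B_3|+\sum_{u\in B}(\deg_S(u)-2)\le2|S|.
\end{equation}

Now start with $G[S]$ and all edges between $S$ and $V(G)\setminus S$. Delete each vertex $u\notin S$ with $\deg_S(u)\le3$, join its neighbours in $S$ pairwise, and then remove parallel copies of edges. The new edges can be drawn alongside the deleted ones, so the result is a simple planar graph on $S\cup B$. The new edges are exactly the pairs in $\Lambda(S)$, and none of them is an edge of $G$, since $G$ is triangle-free. By \eqref{eq:euler} with $g=3$,
\begin{equation}\label{eq:b}
e(S)+|\Lambda(S)|+\sum_{u\in B}(\deg_S(u)-3)\le3|S|.
\end{equation}
The lemma follows by adding \eqref{eq:a} and \eqref{eq:b}, as $2d-5\ge d-1$ for $d\ge4$.
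\end{proof}

In a $2$-scheme, define the {\it reduced weight} of a vertex $v$ to be
\[
m(v)=|\{u\in N(v):v\notin P(u)\}|+[P(v)\ne\emptyset]+h(v).
\]
Then $w(v)\le m(v)+1$. Hence the case $S=V(G)$ of the next statement, together with Lemma~\ref{lem:alice} for $k=6$, proves Theorem~\ref{thm:tf}.

\begin{theorem}\label{thm:tf:main}
For every $S\subseteq V(G)$, there is a $2$-scheme on $G$ such that
\begin{itemize}
\item[\rm(i)] $P(u)\subseteq S$ for every $u\in V(G)$, and
\item[\rm(ii)] $m(v)\le5$ for every $v\in S$.
\end{itemize}
\end{theorem}

\begin{proof}
The proof is by induction on $|S|$. If $S=\emptyset$, give no vertex a parent. So assume $S\ne\emptyset$.

Let $I$ be the disjoint union of $V(G)$ and $\Lambda(S)$. For each $i\in I$ we define a set $A_i\subseteq S$ and a capacity $r_i$. For $u\in V(G)$, let
\[
A_u=N[u]\cap S,\qquad
r_u=\begin{cases}2&\text{if $u\notin S$ and $\deg_S(u)\in\{2,3\}$,}\\ 1&\text{otherwise.}\end{cases}
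\]
For $\ell\in\Lambda(S)$, let $A_\ell=\ell$ and $r_\ell=1$. For $v\in S$, let $q(v)=|\{i\in I:v\in A_i\}|-5$. For $Y\subseteq S$, let
\[
D(Y)=\sum_{v\in Y}q(v)-\sum_{i\in I}\min\{r_i,|A_i\cap Y|\}
=\sum_{i\in I}(|A_i\cap Y|-r_i)^+-5|Y|.
\]

Consider the last sum when $Y=S$. A vertex $u\in S$ contributes $\deg_S(u)$. A vertex of $B_3(S)$ contributes $1$, a vertex $u\in B_{4^+}(S)$ contributes $\deg_S(u)-1$, and all other vertices contribute $0$. Each pair in $\Lambda(S)$ contributes $1$. So $D(S)\le0=D(\emptyset)$ by Lemma~\ref{lem:count}. Consequently, the maximum of $D$ over all subsets of $S$ is attained at a proper subset $S'$ of $S$. Let
\[
W=S\setminus S',\qquad r_i'=(r_i-|A_i\cap S'|)^+\quad(i\in I).
\]

\begin{claim}\label{claim:C}
There are sets $C_i\subseteq A_i\cap W$ with $|C_i|\le r_i'$ such that every $v\in W$ satisfies
\[
|\{i\in I:v\in A_i\setminus C_i\}|\le5.
\]
\end{claim}

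\begin{proof}
For $Y\subseteq W$, the choice of $S'$ gives
\[
0\ge D(S'\cup Y)-D(S')=\sum_{v\in Y}q(v)-\sum_{i\in I}\min\{r_i',|A_i\cap Y|\}.
\]
Apply Lemma~\ref{lem:hall} to the sets $A_i\cap W$ with the capacities $r_i'$, and use the definition of $q$.
\end{proof}

By induction, there is a $2$-scheme that satisfies (i) and (ii) for $S'$. Denote its parent sets by $P'(u)$, and define
\[
P(u)=P'(u)\cup(C_u\setminus\{u\})\qquad(u\in V(G)).
\]
Then $P(u)\subseteq N(u)\cap S$, so (i) holds. If $C_u=\emptyset$, then $P(u)=P'(u)$. If $C_u\ne\emptyset$, then $r'_u=r_u-|A_u\cap S'|$, and since $P'(u)\subseteq A_u\cap S'$ we have
\begin{equation}\label{eq:size}
|P'(u)|+|C_u|\le r_u.
\end{equation}
Thus every vertex has at most two parents.

We next choose the holders. If $|P'(u)|=2$, then $C_u=\emptyset$ by \eqref{eq:size}. So every link of the old scheme is still a link, and we let it keep its holder. Any other link $\ell=P(u)$ meets $W$. For such a link, \eqref{eq:size} gives $r_u=2$, and therefore $\ell\in\Lambda(S)$. If $\ell$ meets $S'$, then $C_\ell=\emptyset$; otherwise $\ell\subseteq W$ and $|C_\ell|\le1$. In both cases $\ell$ contains a vertex of $W\setminus C_\ell$, and we make such a vertex the holder of $\ell$. It remains to verify (ii).

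\medskip
\noindent{\bf Case 1} $v\in S'$.

Here $r_v=1$ and $v\in A_v\cap S'$, so $C_v=\emptyset$ and $P(v)=P'(v)$. For every vertex $u$, we have $v\in P(u)$ if and only if $v\in P'(u)$. Moreover, $v$ holds the same links as before. So $m(v)$ is the same as in the old scheme, and is at most $5$.

\medskip
\noindent{\bf Case 2} $v\in W$.

We assign to each unit counted by $m(v)$ a different index $i$ with $v\in A_i\setminus C_i$.
\begin{itemize}
\item If $u\in N(v)$ and $v\notin P(u)$, then $v\in A_u\setminus C_u$.
\item If $P(v)\ne\emptyset$, then $v\in A_v\setminus C_v$. Indeed, $r_v=1$, so $v\in C_v$ would imply $C_v=\{v\}$ and $P'(v)=\emptyset$ by \eqref{eq:size}, and hence $P(v)=\emptyset$.
\item If $v$ holds a link $\ell$, then $\ell$ is not an old link, since those lie in $S'$. So $\ell\in\Lambda(S)$, and $v\in A_\ell\setminus C_\ell$ by the choice of the holder.
\end{itemize}
Now $m(v)\le5$ by Claim~\ref{claim:C}.
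\end{proof}

The rest of this section proves Proposition~\ref{prop:sharp}(i). For $0\le i\le7$, let $R_i=\{u_i,v_i\}$. For $1\le i\le7$, let $X_i=\{x_i^1,x_i^2,x_i^3\}$ and $Y_i=\{y_i^1,y_i^2,y_i^3\}$. We call these disjoint sets {\it layers}. Let $H$ be the graph on their union in which every layer is a clique and, for $1\le i\le7$,
\begin{itemize}
\item $x_i^j$ is adjacent to $y_i^{j'}$ whenever $j\ne j'$;
\item $u_{i-1}$ is adjacent to $x_i^1,x_i^2,x_i^3$, and $v_{i-1}$ is adjacent to $x_i^1,x_i^2$;
\item $v_i$ is adjacent to $y_i^1,y_i^2,y_i^3$, and $u_i$ is adjacent to $y_i^1,y_i^2$.
\end{itemize}
The set $X_i\cup Y_i$ induces an octahedron in which $X_i$ and $Y_i$ bound faces. Place $u_{i-1}$ in the face $X_i$, and then place $v_{i-1}$ in the triangle $u_{i-1}x_i^1x_i^2$. Place $v_i$ and $u_i$ in the face $Y_i$ in the same way. This shows that $H[R_{i-1}\cup X_i\cup Y_i\cup R_i]$ is planar. The graph $H$ arises from these seven planar graphs by gluing consecutive ones along the edges $u_iv_i$, so $H$ is planar.

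Let $T=V(H)\setminus(R_0\cup R_7)$. Obtain $G_0$ from $H$ by replacing every edge inside a layer by two paths of length $2$, and attaching two leaves to every vertex of $T$. We call the middle vertices of the new paths {\it helpers}. One leaf at each vertex of $T$ is its spare leaf, and the other is its {\it ordinary leaf}.

\begin{proposition}
The graph $G_0$ is planar and bipartite, and $\colg(G_0)=8$.
\end{proposition}

\begin{proof}
The graph $G_0$ is planar because $H$ is. Order the layers as $R_0,X_1,Y_1,R_1,\ldots,Y_7,R_7$. Every edge of $H$ that remains in $G_0$ joins consecutive layers, and every helper or leaf has all its neighbours in one layer. So $G_0$ is bipartite, and $\colg(G_0)\le8$ by Theorem~\ref{thm:tf}.

For the lower bound, note that $T$ consists of $54$ targets in $20$ layers. We count neighbours in $V(H)$ in the graph $G_0$. Each of $u_i,v_i$ with $1\le i\le6$ has five. Each of $x_i^1,x_i^2,y_i^1,y_i^2$ has four, and each of $x_i^3,y_i^3$ has three. Let $Z_1$ consist of $R_0\cup R_7$ and one helper for each of the pairs
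\[
x_i^1x_i^3,\qquad x_i^2x_i^3,\qquad y_i^1y_i^3,\qquad y_i^2y_i^3\qquad(1\le i\le7).
\]
Then $|Z_1|=32$, and every target has five neighbours in $T\cup Z_1$.

Bob begins by marking vertices of $Z_1$ for as long as he can. Consider his first turn with all of $Z_1$ marked, and let $U$ be the set of unmarked targets at this time. Alice has made at most $33$ moves, so $|U|\ge21$. Hence some layer contains two vertices $a,b$ of $U$. Let $Z_2$ consist of a helper outside $Z_1$ that is adjacent to $a$ and $b$, and the ordinary leaves of the vertices in $U\setminus\{a,b\}$. Then $|Z_2|=|U|-1$, and every vertex of $U$ has at least six neighbours in $T\cup Z_1\cup Z_2$.

Starting on this turn, Bob marks vertices of $Z_2$ for as long as he can. By his first turn with all of $Z_2$ marked, Alice has made at most $|U|-1$ further moves, so some target is still unmarked. Lemma~\ref{lem:bob}(i) with $s=6$ gives $\colg(G_0)\ge8$.
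\end{proof}

\section{Proof of the remaining cases}\label{sec:rest}

For a graph $G$ and $S\subseteq V(G)$, let $B(S)$ be the set of vertices outside $S$ with at least two neighbours in $S$, and let
\[
\sigma(S)=2e(S)+\sum_{u\in B(S)}(\deg_S(u)-1).
\]
Theorems~\ref{thm:c4}, \ref{thm:g5} and~\ref{thm:mad} all follow from the next criterion, which holds for arbitrary graphs.

\begin{theorem}\label{thm:sigma}
Let $k$ be a positive integer. If $\sigma(S)\le k|S|$ for every $S\subseteq V(G)$, then $\colg(G)\le k+2$.
\end{theorem}

\begin{proof}
Let $W=I=V(G)$, and let $A_u=N[u]$, $r_u=1$ and $q(u)=\deg_G(u)+1-k$ for every vertex $u$. For $S\subseteq V(G)$,
\[
\sum_{v\in S}q(v)-\sum_{u\in V(G)}\min\{1,|A_u\cap S|\}
=\sum_{u\in V(G)}(|A_u\cap S|-1)^+-k|S|=\sigma(S)-k|S|\le0.
\]
Let the sets $C_u$ be given by Lemma~\ref{lem:hall}, and let $P(u)=C_u\setminus\{u\}$. This is a $1$-scheme. If $u\in N(v)$ and $v\notin P(u)$, then $v\notin C_u$. If $P(v)\ne\emptyset$, then $v\notin C_v$. Hence
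\[
w(v)\le|\{u\in N[v]:v\notin C_u\}|\le\deg_G(v)+1-q(v)=k,
\]
and Lemma~\ref{lem:alice} applies.
\end{proof}

In the next three proofs, fix $S\subseteq V(G)$, and write $e=e(S)$, $B=B(S)$ and $d_u=\deg_S(u)$. Let $H$ be the subgraph of $G$ on $S\cup B$ consisting of $G[S]$ and the edges between $S$ and $B$. It has $e+\sum_{u\in B}d_u$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
We have $|E(H)|\le\frac{2k}{k+1}(|S|+|B|)$, which can be rewritten as
\[
\frac{k+1}{2}\,e+\sum_{u\in B}\Bigl(\frac{k+1}{2}\,d_u-k\Bigr)\le k|S|.
\]
Since $k\ge3$ and $d_u\ge2$, we have $\frac{k+1}{2}\ge2$ and $\frac{k+1}{2}d_u-k\ge d_u-1$. So $\sigma(S)\le k|S|$, and Theorem~\ref{thm:sigma} applies. A planar graph of girth at least $6$ has maximum average degree at most $3$ by \eqref{eq:euler}, so the second statement is the case $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g5}]
Applying \eqref{eq:euler} to $H$ with $g=5$ gives
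\begin{equation}\label{eq:five}
3e+\sum_{u\in B}(3d_u-5)\le5|S|.
\end{equation}
For each $u\in B$, contract one edge of $H$ incident with $u$. Since $G$ has no cycle of length $3$ or $4$, the result is a simple planar graph on $S$. Therefore $e+\sum_{u\in B}(d_u-1)\le3|S|$. Adding this to \eqref{eq:five}, we obtain
\[
4e+\sum_{u\in B}(4d_u-6)\le8|S|.
\]
As $4d_u-6\ge2(d_u-1)$, it follows that $\sigma(S)\le4|S|$. Now apply Theorem~\ref{thm:sigma} with $k=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c4}]
Since $G$ has no $4$-cycle, the triangles of $H$ are pairwise edge-disjoint. Each of them has at most one vertex in $B$. Delete one edge from each triangle, choosing an edge incident with $B$ whenever the triangle has one. The resulting graph $H'$ has girth at least $5$. Let $e'$ be the number of edges of $H'[S]$, and let $d_u'$ be the degree in $H'$ of $u\in B$.

Consider the effect of these deletions on the quantity $2e+\sum_{u\in B}(d_u-1)$. A triangle inside $S$ decreases it by $2$, and keeps two edges in $H'[S]$. A triangle meeting $B$ decreases it by $1$, and keeps one edge in $H'[S]$. All these kept edges are distinct, so the total decrease is at most $e'$. With $B'=\{u\in B:d'_u\ge2\}$, we obtain
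\[
\sigma(S)\le3e'+\sum_{u\in B'}(d_u'-1)\le3e'+\sum_{u\in B'}(3d_u'-5)\le5|S|,
\]
where the last inequality is \eqref{eq:euler} for $H'[S\cup B']$ with $g=5$. Now apply Theorem~\ref{thm:sigma} with $k=5$.
\end{proof}

It remains to give the examples for these three theorems.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}{\rm(ii)--(iv)}]
The upper bounds have just been proved. For each lower bound, we describe a graph on $T\cup Z$, attach a spare leaf to every vertex of $T$, and apply Lemma~\ref{lem:bob}(ii).

Take three disjoint copies $D_1,D_2,D_3$ of the dodecahedron. In $D_i$, choose a Hamiltonian cycle and delete one of its edges $x_iy_i$ from the cycle to obtain a Hamiltonian path $L_i$ with ends $x_i$ and $y_i$. Let $F$ be the union of $D_1,D_2,D_3$ together with the edges $y_1x_2$, $y_2x_3$ and $y_3x_1$. Then $F$ is a $6$-cycle with dodecahedra glued to alternate edges, so it is planar and has girth $5$. It has $60$ vertices. The vertices $x_i,y_i$ have degree $4$, and the other $54$ have degree $3$.

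(ii) Let $T=V(F)$. For each of the $57$ edges of $L_1\cup L_2\cup L_3$, add a new vertex adjacent to both ends of that edge, and let $Z$ be the set of new vertices. The resulting graph is planar. Each of its cycles is either a triangle through a vertex of $Z$, or is at least as long as some cycle of $F$. So it has no $4$-cycle. Every target has exactly five neighbours in $T\cup Z$, and $|Z|=57\le|T|-2$. Hence the game colouring number is at least $7$.

(iii) Let $T=V(F)$, and let $Z$ consist of one new leaf at each vertex of degree $3$ in $F$. Every target has four neighbours in $T\cup Z$, and $|Z|=54\le|T|-2$. Hence the game colouring number is at least $6$.

(iv) Let $T$ be the vertex set of three long internally disjoint paths with the same two ends, and let $Z$ consist of one new leaf at each internal vertex of these paths. Every target has three neighbours in $T\cup Z$, and $|Z|=|T|-2$. Hence the game colouring number is at least $5$.
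\end{proof}

\end{document}
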